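\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
\newcommand{\Perf}{\operatorname{\mathsf{Perf}}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\env}{{\mathrm{e}}}
\newcommand{\shift}{\mathsf{\Sigma}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
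\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{subsection}

\title[Regularity and smoothness]{Regular proper subcategories of smooth\\ dg categories are smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper dg algebra is regular if its category of perfect modules has a strong generator. It is an open question whether, over a perfect field, such an algebra must be smooth. We prove that it is smooth as soon as its perfect modules embed in some smooth dg category, which need not be proper. With no embedding hypothesis, and over any field, we prove that the diagonal bimodule of a regular proper dg algebra is pseudo-coherent; in particular, its Hochschild homology and cohomology are finite dimensional in each degree. When the algebra is smooth, the number of steps needed to build the diagonal is bounded explicitly in terms of the generation time and the cohomological amplitude.
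\end{abstract}

\maketitle

\section*{Introduction}

This paper compares two ways of saying that a dg algebra $A$ over a field $k$ has no singularities. The first involves only the triangulated category $\Perf A$ of perfect modules: $A$ is \emph{regular} if there is an integer $n$ such that every perfect module can be built from $A$ in $n$ steps. We then say that $A$ is \emph{$n$-regular}; see \ref{ch:thick}. In the terminology of Bondal and Van den Bergh~\cite{BV}, regularity means that $\Perf A$ has a strong generator. The second involves bimodules: $A$ is \emph{smooth} if it is perfect over its enveloping algebra $A^\env=A^\op\otimes_kA$.

Smooth dg algebras are regular; see \cite{Lunts}. Orlov~\cite{Orlov16} developed the two notions side by side, as extensions of the ones for schemes that go by the same names. A regular scheme of finite type over a perfect field is smooth. This leads to the question below, where \emph{proper} means that $\hh(A)$ is finite dimensional.

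\begin{question}
Is every regular proper dg algebra over a perfect field smooth?
\end{question}

Here is what is known. The answer is positive for finite dimensional dg algebras, by work of Orlov~\cite{Orlov20}. It is also positive for proper connective ones, by work of Raedschelders and Stevenson~\cite{RS}; see Hanihara~\cite{Hanihara} for connective algebras that are only degreewise finite. Goodbody~\cite[Section~2]{Goodbody} gives a recent account of the finite dimensional case, and notes that the general one is open.

The proper algebras in these results share a feature: $\Perf A$ embeds in $\Perf B$ for some $B$ that is both smooth and proper. In that situation the representability theorem of \cite{BV} makes $\Perf A$ an admissible subcategory, and admissible subcategories inherit smoothness, by Lunts and Schn\"urer~\cite{LS}. This argument needs $B$ to be proper. That is a serious restriction, for Efimov~\cite{Efimov} has constructed proper dg algebras that admit no embedding of this kind.

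Our first result removes the properness assumption on $B$. A \emph{categorical resolution} of $A$ is a fully faithful dg functor $\Perf A\to\Perf B$ with $B$ a smooth dg algebra; compare Lunts~\cite{Lunts}.

\begin{introthm}
\label{ith:main}
A proper dg algebra over a field is smooth if and only if it is regular and has a categorical resolution.
\end{introthm}

This is a special case of Theorem~\ref{th:retract}, which asks less of both $B$ and the functor. Many familiar categories are smooth and not proper, so one gets the following consequence. In its statement, \emph{Ext-finite} means that $\bigoplus_i\Hom(M,\shift^iN)$ is finite dimensional for all objects $M$ and $N$.

\begin{introcor}
\label{icor:examples}
Let $k$ be a perfect field and $\mathsf T$ a thick subcategory of one of the following categories:
\begin{enumerate}[\quad\rm(1)]
\item $\Db(\operatorname{coh}X)$, with $X$ a separated $k$-scheme of finite type;
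\item $\Db(\operatorname{mod}\Lambda)$, with $\Lambda$ an algebra that is a finite module over a finitely generated central $k$-subalgebra;
\item $\Perf\Lambda$, with $\Lambda$ a Weyl algebra, the enveloping algebra of a finite dimensional Lie algebra, or the group algebra of a group of finite homological dimension over $k$.
\end{enumerate}
If $\mathsf T$ is Ext-finite and has a strong generator, then it is smooth for the induced dg enhancement.
\end{introcor}

We do not answer the Question in general. What we prove for arbitrary regular proper dg algebras is one half of smoothness. For a ring, smoothness combines two conditions: the diagonal has a resolution by finitely generated projective bimodules, and this resolution can be chosen to terminate. The first condition is automatic for finite dimensional algebras. Its analogue fails for proper dg algebras, already for the exterior algebra on a generator of degree one. It turns out that regularity restores it.

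\begin{introthm}
\label{ith:coherent}
Let $A$ be a regular proper dg algebra over a field. For each integer $s$ there is a morphism $P\to A$ in $\D(A^\env)$, with $P$ perfect, whose cone has no cohomology in degrees greater than $s$. Moreover, $\HH^i(A)$ and $\HH_i(A)$ are finite dimensional for each $i$, and zero for $i\ll0$.
\end{introthm}

See Theorem~\ref{th:coherent} and Corollary~\ref{co:hochschild}. Thus the diagonal is pseudo-coherent, in the sense familiar from Neeman's work on approximable categories~\cite{Neeman}.

The estimates behind Theorem~\ref{ith:coherent} say something new about smooth algebras as well. If the diagonal can be built from $A^\env$ in $m$ steps, then $A$ is $m$-regular. This observation is the source of the bound on Rouquier dimension by diagonal dimension; see \cite{Rouquier,BF,EL}. The result below, proved as Theorem~\ref{th:bound}, is a bound in the opposite direction.

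\begin{introthm}
\label{ith:bound}
Let $A$ be a smooth and proper dg algebra over a field. If $A$ is $n$-regular and $\hh^i(A)=0$ for $|i|>a$, then the diagonal can be built from $A^\env$ in $6n^2(a+1)$ steps.
\end{introthm}

The dimension of $\hh(A)$ does not enter into this bound.

The proofs rest on two ideas. The first is to read regularity as a nilpotence statement. There is a canonical morphism of bimodules $\omega\colon A\to W$, and $A$ is smooth precisely when a tensor power of $\omega$ vanishes. Regularity only gives that one such power is trivial in cohomology after tensoring on both sides with arbitrary modules. The cyclic invariance of Hochschild homology turns the second kind of nilpotence into the first, provided the diagonal of $A$ factors through a smooth algebra. This is the subject of Sections~\ref{se:ghosts} and~\ref{se:resolutions}.

The second idea is that the diagonal always factors through a \emph{connective} dg algebra, albeit a very large one. Regularity guarantees that passing to this algebra changes cohomological degrees by a bounded amount, and over it the same nilpotence produces connectivity. This is explained in Sections~\ref{se:connective} and~\ref{se:diagonal}.

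\section{Ghosts and regularity}
\label{se:ghosts}

In this section we fix notation and record how regularity constrains tensor products. The link between strong generation and the nilpotence of ghost maps is well known; see Christensen~\cite{Christensen}, and Hovey and Lockridge~\cite{HL}.

\begin{chunk}
\label{ch:notation}
Throughout $k$ is a field and complexes are graded cohomologically. For a complex $M$ we write $\sup M$ and $\inf M$ for the supremum and the infimum of $\{i\mid\hh^i(M)\ne0\}$, and $M^*$ for the $k$-linear dual. We say $M$ is \emph{finite} if $\hh(M)$ is finite dimensional; the map $M\to M^{**}$ is then a quasi-isomorphism.

Let $A$ be a dg $k$-algebra. We write $\D(A)$ for the derived category of right dg modules, and identify $\D(A^\env)$ with that of $A$-bimodules. All tensor products are derived. For an $A$-bimodule $N$ set
\[
\HH(A,N)=N\otimes_{A^\env}A\,.
\]
This is a complex, and $\HH_i(A)=\hh^{-i}(\HH(A,A))$. Given a dg algebra $B$, an $A$-$B$-bimodule $Y$ and a $B$-$A$-bimodule $X$, there is a natural isomorphism
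\begin{equation}
\label{eq:cyclic}
\HH(A,Y\otimes_BX)\simeq\HH(B,X\otimes_AY)\,.
\end{equation}
For $A$-bimodules $L$ and $N$, adjunction gives a natural isomorphism
\begin{equation}
\label{eq:duality}
\RHom_{A^\env}(N,L^*)\simeq\HH(A,L\otimes_AN)^*\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{ch:thick}
Let $\thick^1(A)$ consist of the retracts of finite direct sums of shifts of $A$. For $n>1$ let $\thick^n(A)$ consist of the retracts of extensions of an object in $\thick^1(A)$ by one in $\thick^{n-1}(A)$. These are the modules that can be \emph{built from $A$ in $n$ steps}. The union of these subcategories is $\Perf A$, and $A$ is \emph{$n$-regular} if $\Perf A=\thick^n(A)$. The duality $\RHom_A(-,A)$ shows that $A^\op$ is then $n$-regular as well.

A morphism is a \emph{ghost} if it induces the zero map in cohomology. Let $f$ be a composition of $n$ ghosts in $\D(A)$. The ghost lemma states that $\Hom_{\D(A)}(P,f)=0$ for each $P$ in $\thick^n(A)$. Likewise, $f\otimes_AL$ is a ghost for each left module $L$ that can be built from $A$ in $n$ steps. Both statements follow by induction on $n$, using long exact sequences.
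\end{chunk}

\begin{lemma}
\label{le:phantom}
Suppose $A$ is $n$-regular and $f$ is a composition of $n$ ghosts in $\D(A)$. Then $f\otimes_AL$ is a ghost for every left dg $A$-module $L$.
\end{lemma}

\begin{proof}
We can assume that $f$ is a morphism of dg modules and that $L$ is semifree. Then $L$ is a filtered union of finitely generated semifree submodules, each of which is built from $A$ in $n$ steps. The ghost lemma applies to these, and cohomology commutes with filtered colimits.
\end{proof}

\begin{chunk}
\label{ch:tower}
Assume $A$ is proper. Complete the multiplication map to an exact triangle
\[
A\otimes_kA\longrightarrow A\xrightarrow{\ \omega\ }W\longrightarrow
\]
in $\D(A^\env)$. Let $W^m$ denote the $m$-fold tensor power of $W$ over $A$, and $\omega_m\colon A\to W^m$ that of $\omega$. Given a right module, or a bimodule, $M$ set $M_j=M\otimes_AW^j$. There are exact triangles
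\begin{equation}
\label{eq:tower}
M_j\otimes_kA\longrightarrow M_j\longrightarrow M_{j+1}\longrightarrow
\end{equation}
in which the first map is surjective in cohomology. This has the following consequences.
\begin{enumerate}[\quad\rm(1)]
\item The map $M\otimes_A\omega_m\colon M\to M_m$ is a composition of $m$ ghosts.
\item Its fiber is an iterated extension of the objects $M_j\otimes_kA$, for $0\le j<m$.
\item The graded vector space $\hh(M_{j+1})$ embeds in $\shift(\hh(M_j)\otimes_k\hh(A))$. In particular, when $M$ is finite so is each $M_j$.
\end{enumerate}
From these and the ghost lemma one gets, for any finite right module $M$, that
\begin{equation}
\label{eq:level-module}
M\in\thick^m(A)\iff M\otimes_A\omega_m=0\quad\text{in }\D(A)\,.
\end{equation}
The multiplication map splits as a map of left modules, so $W$, and hence each $W^j$, is built from $A$ in one step as a left module. Thus $W^j\otimes_kA$ is in $\thick^1(A^\env)$, and the same reasoning gives
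\begin{equation}
\label{eq:level-diagonal}
A\in\thick^m(A^\env)\iff\omega_m=0\quad\text{in }\D(A^\env)\,.
\end{equation}
\end{chunk}

The first part of the next result is a case of the representability theorem in \cite{BV}. No finiteness is assumed in the second part, and this is essential later on.

\begin{lemma}
\label{le:amplitude}
Let $A$ be a proper $n$-regular dg algebra with $\hh^i(A)=0$ for $|i|>a$, and set $c=(n-1)(a+1)$.
\begin{enumerate}[\quad\rm(1)]
\item Every finite dg $A$-module, left or right, is perfect.
\item For all right dg modules $M$ and left dg modules $L$ that are not acyclic, one has
\[
\inf M+\inf L-c\le\inf(M\otimes_AL)\quad\text{and}\quad\sup(M\otimes_AL)\le\sup M+\sup L+c\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry it suffices to treat a right module $M$. Set $f=M\otimes_A\omega_n$ and $L=(M_n)^*$. Since $M_n$ is finite one has $M_n\simeq L^*$, and hence
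\[
\Hom_{\D(A)}(M,M_n)\cong\hh^0(M\otimes_AL)^*\,.
\]
The functional corresponding to $f$ factors through $\hh^0(f\otimes_AL)$, which is zero by Lemma~\ref{le:phantom}. Thus $f=0$, and \eqref{eq:level-module} applies.

(2) Fix an integer $i$ less than $\inf M+\inf L-c$ or greater than $\sup M+\sup L+c$. It follows from \ref{ch:tower}(3) that $\hh^i(M_j\otimes_kL)=0$ for $0\le j\le n-1$. Tensoring \eqref{eq:tower} with $L$ then shows that the maps
\[
\hh^i(M_0\otimes_AL)\longrightarrow\hh^i(M_1\otimes_AL)\longrightarrow\cdots\longrightarrow\hh^i(M_n\otimes_AL)
\]
are injective. Their composition is zero, by Lemma~\ref{le:phantom}, so $\hh^i(M\otimes_AL)=0$.
\end{proof}

\section{Categorical resolutions}
\label{se:resolutions}

The goal of this section is to prove Theorem~\ref{ith:main}. The only property of the ambient algebra that is needed is the following weak form of smoothness.

\begin{chunk}
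\label{ch:weakly-smooth}
We say a dg algebra $B$ is \emph{weakly $d$-smooth} if $\HH(B,f)$ is a ghost whenever $f$ is a composition of $d$ ghosts in $\D(B^\env)$. By the ghost lemma, this holds when $B$ is in $\thick^d(B^\env)$.

It also holds when $B$ is an ordinary algebra with a flat bimodule resolution of length $d-1$. Indeed, tensoring with a flat module preserves ghosts, so the induction that proves the ghost lemma goes through.
\end{chunk}

\begin{theorem}
\label{th:retract}
Let $A$ be a proper $n$-regular dg algebra and $B$ a weakly $d$-smooth dg algebra. Suppose there are a $B$-$A$-bimodule $X$ and an $A$-$B$-bimodule $Y$ such that $A$ is a retract of $Y\otimes_BX$ in $\D(A^\env)$. Then $A$ is in $\thick^{nd}(A^\env)$; in particular, it is smooth.
\end{theorem}

\begin{proof}
Consider the functor
\[
\Phi\colon\D(A^\env)\longrightarrow\D(B^\env)\quad\text{where}\quad\Phi(N)=X\otimes_AN\otimes_AY\,.
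\]
By hypothesis $\HH(A,N)$ is a retract of $\HH(A,N\otimes_AY\otimes_BX)$, naturally in $N$. By \eqref{eq:cyclic} the latter complex is isomorphic to $\HH(B,\Phi(N))$.

For any bimodule $N$, the map $(X\otimes_AN)\otimes_A\omega_n$ is a composition of $n$ ghosts of right $A$-modules, by \ref{ch:tower}(1). Lemma~\ref{le:phantom}, applied to the left $A$-module $Y$, thus yields that
\begin{equation}
\label{eq:ghost}
\Phi(N\otimes_A\omega_n)\text{ is a ghost.}
\end{equation}
Set $m=nd$ and $L=(W^m)^*$. The map $L\otimes_A\omega_m$ is the composition of the maps $(L\otimes_AW^{nj})\otimes_A\omega_n$ for $0\le j<d$. Hence $\Phi(L\otimes_A\omega_m)$ is a composition of $d$ ghosts in $\D(B^\env)$. As $B$ is weakly $d$-smooth, $\HH(B,\Phi(L\otimes_A\omega_m))$ is a ghost, and then so is its retract $\HH(A,L\otimes_A\omega_m)$.

Since $A$ is proper, $W^m$ is finite, so $W^m\simeq L^*$. Therefore \eqref{eq:duality} identifies the map
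\[
\Hom_{\D(A^\env)}(W^m,W^m)\longrightarrow\Hom_{\D(A^\env)}(A,W^m)
\]
induced by $\omega_m$ with the dual of $\hh^0(\HH(A,L\otimes_A\omega_m))$, which is zero. Evaluating at the identity gives $\omega_m=0$. It remains to recall \eqref{eq:level-diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ith:main}]
If $A$ is smooth, then it is regular, by \eqref{eq:level-diagonal} and \eqref{eq:level-module}, and the identity functor is a categorical resolution.

Conversely, a categorical resolution is given by an $A$-$B$-bimodule $Y$, perfect over the smooth dg algebra $B$, for which $A\to\RHom_B(Y,Y)$ is a quasi-isomorphism. With $X=\RHom_B(Y,B)$ one has
\[
Y\otimes_BX\simeq\RHom_B(Y,Y)\simeq A\quad\text{in }\D(A^\env)\,.
\]
When $A$ is also regular, Theorem~\ref{th:retract} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor:examples}]
Each ambient category has the form $\Perf B$, with $B$ weakly $d$-smooth for some $d$. In case (1) the category is smooth by Lunts~\cite{Lunts}, and in case (2) by Elagin, Lunts, and Schn\"urer~\cite{ELS}. The algebras in (3) have finite flat dimension as bimodules over themselves.

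Let $A$ be the derived endomorphism algebra of a generator $Y$ of $\mathsf T$. It is proper and regular, and $\mathsf T\simeq\Perf A$. Now argue as in the preceding proof.
\end{proof}

Over a perfect field it is enough to find a categorical resolution after extending scalars. This is because regularity is then a geometric property, just as for schemes.

\begin{proposition}
\label{pr:base-change}
Let $A$ be a proper $n$-regular dg algebra over a perfect field $k$. For every field extension $K$ of $k$, the dg algebra $A_K=A\otimes_kK$ is $n$-regular. If $A_K$ has a categorical resolution over $K$, then $A$ is smooth.
\end{proposition}

\begin{proof}
Suppose first that $K$ is finite over $k$, and hence separable. A perfect $A_K$-module $M$ is then perfect over $A$, and is a retract of $M\otimes_kK$, so it is in $\thick^n(A_K)$.

For general $K$ it suffices to treat a finitely generated semifree $A_K$-module $M$. It has the form $M'\otimes_SK$, where $S\subseteq K$ is a finitely generated $k$-subalgebra and $M'$ is finitely generated and semifree over $A_S=A\otimes_kS$. Since $W^n$ is finite, the $S$-complex
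\[
C=\RHom_{A_S}(M',M'\otimes_AW^n)
\]
is perfect. After inverting a nonzero element of $S$ we can assume $\hh(C)$ is free, so that its formation commutes with base change. By the first paragraph and \eqref{eq:level-module}, the element $M'\otimes_A\omega_n$ of $\hh^0(C)$ vanishes modulo each maximal ideal of $S$. These ideals intersect in zero, so the element is zero. Hence $M\otimes_A\omega_n=0$, and $M$ is in $\thick^n(A_K)$.

If $A_K$ has a categorical resolution, then it is smooth over $K$, by Theorem~\ref{ith:main}. Thus $\omega_m\otimes_kK=0$ for some $m$. In $\D(A^\env)$ the morphism $\omega_m$ is a retract of $\omega_m\otimes_kK$, so it vanishes too.
\end{proof}

\section{Connective algebras}
\label{se:connective}

In this section we factor the diagonal of any cohomologically bounded dg algebra through a dg algebra $B$ that is \emph{connective}, meaning that $\sup B\le0$.

\begin{proposition}
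\label{pr:connective}
Let $A$ be a dg algebra with $\hh^i(A)=0$ for $|i|>a$. There exist a connective dg algebra $B$ and a $B$-$A$-bimodule $X$ such that, with $Y=\RHom_A(X,A)$, the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item There is an isomorphism $Y\otimes_BX\simeq A$ in $\D(A^\env)$.
\item One has $\inf X\ge-a$, $\sup X\le0$, and $\sup Y\le a$.
\item For each $B$-bimodule $Z$ one has $\sup(Y\otimes_BZ\otimes_BX)\le\sup Z+a$.
\end{enumerate}
\end{proposition}

The module $X$ lies in the heart of the weight structure on $\D(A)$ generated by $A$, in the sense of Bondarko~\cite{Bondarko} and Pauksztello~\cite{Pauksztello}. Bondarko and Vostokov~\cite{BoV} have used such weight structures to study approximability. We give the construction directly, after the following observation.

\begin{chunk}
\label{ch:nonnegative}
Call a dg $A$-module $F$ \emph{nonnegative} if it is semifree on a basis consisting of elements of degree $\ge0$. For such an $F$, and any dg module $N$, one has
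\[
\inf F\ge\inf A\quad\text{and}\quad\sup\RHom_A(F,N)\le\sup N\,.
\]
The first inequality follows from the semifree filtration. For the second, take a cycle in $\Hom_A(F,N)$ of degree $i>\sup N$ and construct a null-homotopy along that filtration. The obstruction to defining it on a basis element of degree $e$ lies in $\hh^{e+i}(N)$, which is zero.
\end{chunk}

\begin{proof}[Proof of Proposition~\ref{pr:connective}]
Let $F$ be a nonnegative module. Adjoin basis elements to kill all its cohomology in positive degrees, do the same to the resulting module, and so on. Let $F'$ be the union. A class of degree $i\ge1$ is killed by a basis element of degree $i-1$, so $F'$ and $F'/F$ are nonnegative, and $\sup F'\le0$. For $i\ge1$ the connecting map embeds $\hh^i(F'/F)$ in $\hh^{i+1}(F)$.

Start with $F_0=A$, and for $0\le j<a$ set
\[
X_j=F_j'\quad\text{and}\quad F_{j+1}=X_j/F_j\,.
\]
By induction $\sup F_j\le a-j$. Set $X_a=F_a$. Thus each of $X_0,\dots,X_a$ is nonnegative and has no cohomology in positive degrees. The exact triangles
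\[
\shift^{-1}F_{j+1}\longrightarrow F_j\longrightarrow X_j\longrightarrow
\]
exhibit $A$ as an iterated extension of the modules $\shift^{-j}X_j$, for $0\le j\le a$.

Set $X=X_0\oplus\cdots\oplus X_a$ and $B=\Hom_A(X,X)$. It follows from \ref{ch:nonnegative} that $B$ is connective and that (2) holds.

The evaluation map $\RHom_A(X,M)\otimes_BX\to M$ is an isomorphism for $M=X$, and hence for every $M$ in the thick subcategory generated by $X$. This includes $M=A$, in which case evaluation is a morphism of bimodules. This proves (1).

As a right $B$-module, $Y=\RHom_A(X,A)$ is an iterated extension of retracts of $\shift^{-j}B$, for $0\le j\le a$. So $Y\otimes_B-$ raises the supremum by at most $a$. As a left $B$-module, $X\simeq\RHom_A(A,X)$ is an iterated extension of retracts of $\shift^{j}B$, for $0\le j\le a$. So $-\otimes_BX$ does not raise the supremum. This proves (3).
\end{proof}

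\begin{chunk}
\label{ch:truncation}
Let $B$ be a connective dg algebra. Soft truncations define a t-structure on $\D(B^\env)$. We use the following properties of bimodules $Z$ and $Z'$.
\begin{enumerate}[\quad\rm(1)]
\item One has $\sup\HH(B,Z)\le\sup Z$.
\item If $\sup Z<\inf Z'$, then $\Hom_{\D(B^\env)}(Z,Z')=0$.
\item If $\sup Z\le s$, then any composition of $r$ ghosts with source $Z$ factors through a bimodule whose supremum is at most $s-r$.
\end{enumerate}
The first two are standard. For (3), let $f\colon Z\to Z'$ be a ghost. A morphism from $Z$ to $\tau^{\geqslant s}Z'$ is determined by its effect on $\hh^s$, so $f$ factors through $\tau^{\leqslant s-1}Z'$. Ghosts form an ideal, so one can iterate.
\end{chunk}

\section{The diagonal}
\label{se:diagonal}

We now combine the results of Sections~\ref{se:ghosts} and~\ref{se:connective} to prove Theorems~\ref{ith:coherent} and~\ref{ith:bound}. Except in the closing examples, $A$ is a proper $n$-regular dg algebra with $\hh^i(A)=0$ for $|i|>a$, and $c=(n-1)(a+1)$.

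The result below says that, up to a bounded error, $A$-bimodules have the properties listed in \ref{ch:truncation}.

\begin{proposition}
\label{pr:estimates}
Let $N$ and $L$ be $A$-bimodules, with $\sup N<\infty$.
\begin{enumerate}[\quad\rm(1)]
\item One has $\sup\HH(A,N)\le\sup N+a+2c$.
\item If $\inf L>\sup N+3a+5c$, then $\Hom_{\D(A^\env)}(N,L)=0$.
\item For each $r\ge1$ the map $N\otimes_A\omega_{nr}$ factors in $\D(A^\env)$ through a bimodule $N'$ with $\sup N'\le\sup N+2a+2c-r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $B$, $X$, and $Y$ as in Proposition~\ref{pr:connective}, and set
\[
\Phi(N)=X\otimes_AN\otimes_AY\quad\text{and}\quad\Psi(Z)=Y\otimes_BZ\otimes_BX\,.
\]
Since $Y\otimes_BX\simeq A$, the composition $\Psi\Phi$ is isomorphic to the identity functor of $\D(A^\env)$. In particular, $\Phi$ is faithful.

As $A$ is proper, one has $Y\simeq\RHom_A(X,A^{**})\simeq(X\otimes_AA^*)^*$. Thus Lemma~\ref{le:amplitude}(2) gives $\inf Y\ge-a-c$. Two more applications of that lemma, with the bounds in Proposition~\ref{pr:connective}(2), yield
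\begin{equation}
\label{eq:Phi}
\sup\Phi(N)\le\sup N+a+2c\quad\text{and}\quad\inf\Phi(L)\ge\inf L-2a-3c\,.
\end{equation}

(1) By \eqref{eq:cyclic} one has $\HH(A,N)\simeq\HH(B,\Phi(N))$. Now apply \ref{ch:truncation}(1) and \eqref{eq:Phi}.

(2) The hypothesis and \eqref{eq:Phi} give $\sup\Phi(N)<\inf\Phi(L)$. Since $\Phi$ is faithful, the claim follows from \ref{ch:truncation}(2).

(3) The proof of \eqref{eq:ghost} uses no hypothesis on $B$, so $\Phi(N\otimes_A\omega_{nr})$ is a composition of $r$ ghosts. By \ref{ch:truncation}(3) and \eqref{eq:Phi} it factors through a bimodule $Z$ with
\[
\sup Z\le\sup N+a+2c-r\,.
\]
Then $N\otimes_A\omega_{nr}$ factors through $N'=\Psi(Z)$, and Proposition~\ref{pr:connective}(3) gives the stated bound on $\sup N'$.
\end{proof}

\subsection*{Pseudo-coherence}
The case $N=A$ of the next result is the first assertion in Theorem~\ref{ith:coherent}.

\begin{theorem}
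\label{th:coherent}
For each finite $A$-bimodule $N$ and each integer $s$, there is an exact triangle $P\to N\to C\to$ in $\D(A^\env)$ with $P$ perfect and $\sup C\le s$.
\end{theorem}

\begin{proof}
In this proof $\Hom$ denotes morphisms in $\D(A^\env)$. For an integer $u$, let $\mathsf U_u$ be the class of bimodules $M$ such that $\Hom(M,L)=0$ whenever $\inf L>u$.

By Proposition~\ref{pr:estimates}(2), the bimodule $N$ is in $\mathsf U_u$ for $u\gg0$. On the other hand, each $M$ in $\mathsf U_u$ satisfies $\sup M\le u+2a$. Indeed, $\hh^i(M)^*\cong\Hom(M,L)$ for $L=\shift^{-i}(A^\env)^*$, and $\inf L\ge i-2a$. Perfect bimodules are finite, so by induction and the octahedral axiom it suffices to prove the following assertion:
\begin{quote}
If $N$ is finite and in $\mathsf U_u$, then there is a morphism $N\to C$, with perfect fiber, such that $C$ is in $\mathsf U_{u-1}$.
\end{quote}

Set $C_0=N$. Having defined a finite bimodule $C_t$, choose cycles representing a basis of $\hh^{\leqslant u}(C_t)$, and let $C_{t+1}$ be the mapping cone of the resulting morphism
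\[
E_t=\hh^{\leqslant u}(C_t)\otimes_kA^\env\longrightarrow C_t\,.
\]
Each $E_t$ is perfect, and hence so is the fiber of $N\to C_t$. The union $C_\infty$ of the $C_t$ satisfies $\inf C_\infty>u$. Since $N$ is in $\mathsf U_u$, the morphism $N\to C_\infty$ is zero.

By parts (2) and (3) of Proposition~\ref{pr:estimates}, there is an integer $m$ such that $N\otimes_A\omega_m$ factors through a bimodule $N'$ in $\mathsf U_{u-1}$. Let $Q$ be the fiber of $N\otimes_A\omega_m$. By \ref{ch:tower}, it is an iterated extension of bimodules $N_j\otimes_kA$ with $N_j$ finite. Each $N_j$ is perfect as a left module, by Lemma~\ref{le:amplitude}(1), so $Q$ is a perfect bimodule. Thus the composition $Q\to N\to C_t$ is zero for some finite $t$. It follows that $N\to C_t$ factors through $N\otimes_A\omega_m$, and therefore through $N'$.

We verify that $C=C_t$ is in $\mathsf U_{u-1}$. Fix a bimodule $L$ with $\inf L\ge u$, and consider the map
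\[
\Hom(C_t,L)\longrightarrow\Hom(N,L)\,.
\]
It is zero, for it factors through $\Hom(N',L)=0$. It is also injective, for each $\shift E_j$ is free on generators of degree at most $u-1$, and so $\Hom(\shift E_j,L)=0$. Hence $\Hom(C_t,L)=0$.
\end{proof}

\begin{corollary}
\label{co:hochschild}
For finite $A$-bimodules $N$ and $L$, the vector space $\Ext^i_{A^\env}(N,L)$ is finite dimensional for each $i$, and zero for $i\ll0$. In particular, this is true of $\HH^i(A)$ and of $\HH_i(A)$.
\end{corollary}

\begin{proof}
The vanishing follows from Proposition~\ref{pr:estimates}(2). Fix $i$ and take a triangle as in Theorem~\ref{th:coherent}. When $s\ll0$ the same proposition gives $\Ext^i_{A^\env}(C,L)=0$. So $\Ext^i_{A^\env}(N,L)$ embeds in $\Ext^i_{A^\env}(P,L)$, which is finite dimensional.

Finally, $\HH^i(A)=\Ext^i_{A^\env}(A,A)$, and $\HH_i(A)^*\cong\Ext^i_{A^\env}(A,A^*)$ by \eqref{eq:duality}.
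\end{proof}

\subsection*{Building the diagonal}
The result below contains Theorem~\ref{ith:bound}. It reduces the smoothness of $A$ to the vanishing of a single Hochschild cohomology class, which lies in a finite dimensional vector space by Corollary~\ref{co:hochschild}.

\begin{theorem}
\label{th:bound}
With $m=6n^2(a+1)$, the following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $A$ is smooth;
\item $\omega_m=0$ in $\D(A^\env)$;
\item $A$ is in $\thick^m(A^\env)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given \eqref{eq:level-diagonal}, only (1)$\Rightarrow$(2) requires an argument. Assume $A$ is smooth, and consider the bimodule $A^!=\RHom_{A^\env}(A,A^\env)$. Since $A$ is perfect over $A^\env$, for each bimodule $N'$ there are isomorphisms
\[
\RHom_{A^\env}(A,N')\simeq N'\otimes_{A^\env}A^!\simeq\HH(A,A^!\otimes_AN')\,.
\]
As $A$ is proper one has $A^\env\simeq(A^*\otimes_kA^*)^*$, so \eqref{eq:duality} and \eqref{eq:cyclic} give an isomorphism of complexes $A^!\simeq(A^*\otimes_AA^*)^*$. Thus $\sup A^!\le2a+c$, by Lemma~\ref{le:amplitude}(2).

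Set $r=6n(a+1)$, so that $m=nr$. By Proposition~\ref{pr:estimates}(3), the morphism $\omega_m$ factors through a bimodule $N'$ with $\sup N'\le3a+2c-r$. For this bimodule one has
\begin{align*}
\sup\RHom_{A^\env}(A,N')
&\le\sup(A^!\otimes_AN')+a+2c\\
&\le\sup A^!+\sup N'+a+3c\\
&\le6(a+c)-r\,,
\end{align*}
where the first inequality is by Proposition~\ref{pr:estimates}(1) and the second by Lemma~\ref{le:amplitude}(2). Since $a+c=n(a+1)-1$, the last number is negative. Hence every morphism $A\to N'$ is zero, and so is $\omega_m$.
\end{proof}

We close with examples that show the role of the hypotheses.

\begin{example}
Let $A$ be the exterior algebra on a generator of degree one. It is proper. Its normalized Hochschild complex is concentrated in degrees $0$ and $1$ and has zero differential, so $\HH_0(A)$ is infinite dimensional. Thus Theorem~\ref{ith:coherent} needs regularity.
\end{example}

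\begin{example}
Let $A$ be the free algebra on countably many generators of degree zero. It is $2$-regular and weakly $2$-smooth, but it is not smooth. Taking $B=X=Y=A$ shows that Theorem~\ref{th:retract} needs properness.
\end{example}

\begin{example}
A finite inseparable field extension of $k$ is proper and $1$-regular, and is not smooth. So, over arbitrary fields, neither Theorem~\ref{ith:main} nor Theorem~\ref{ith:coherent} can be improved to the statement that regular proper dg algebras are smooth.
\end{example}

\begin{chunk}
Over a perfect field, the results above constrain any counterexample to the Question. It would remain regular over every field extension, and its diagonal would be pseudo-coherent. However, over no field extension could its perfect modules embed in those of a smooth dg algebra. We do not know whether such a dg algebra exists.
\end{chunk}

\end{document}
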